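\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\title[Ladkani's potentials on $X_7$]{Short proofs for Ladkani's potentials on the quiver $X_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gL}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notat}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

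\begin{document}

\begin{abstract}
We give short proofs of Ladkani's theorems on potentials on the exceptional
quiver $X_7$, over an arbitrary field. A degeneration argument reduces the
non-degeneracy of his whole family to three small calculations with its
homogeneous member $W_0$. The finite-dimensionality results for the Jacobian
algebras of $W_0$ and of a second member $W_1$, which he proved with a
computer, follow from one identity among three elements of square zero.

We also show that $W_0$ and $W_1$ are not right equivalent over any field.
This extends his confirmation of a conjecture of Geiss, Labardini-Fragoso and
Schr\"oer from characteristic $2$ to all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Mutation of quivers is the combinatorial operation behind the cluster algebras
of Fomin and Zelevinsky~\cite{FZ02}. Derksen, Weyman and
Zelevinsky~\cite{DWZ08} extended it to quivers carrying a potential, that is,
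a formal linear combination of cycles. Their operation cancels only those
$2$-cycles that the potential allows it to cancel. The potential is called
\emph{non-degenerate} when no $2$-cycle survives, however many mutations are
performed. Such potentials exist over uncountable fields by a genericity
argument~\cite{DWZ08}, which does not decide whether a given potential is one
of them.

Among the quivers of finite mutation type, the last to receive an explicit
non-degenerate potential was the quiver $X_7$ of Derksen and
Owen~\cite{DO08}, drawn in Figure~\ref{fig:X7}. Geiss, Labardini-Fragoso and
Schr\"oer~\cite[\S9.5.1]{GLS16} conjectured that its non-degenerate potentials
form more than one right equivalence class. Ladkani~\cite{Lad} settled the
case of characteristic $2$ by means of the two theorems below.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,font=\small]
\node (v0) at (0,0) {$0$};
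\foreach \idx/\va/\vb/\ang in {1/1/2/90,2/3/4/-30,3/5/6/210} {
  \node (v\va) at (\ang+30:2.3) {$\va$};
  \node (v\vb) at (\ang-30:2.3) {$\vb$};
  \draw[->] (v0) -- node[auto,inner sep=1pt] {$\alpha_{\idx}$} (v\va);
  \draw[->] (v\vb) -- node[auto,inner sep=1pt] {$\gamma_{\idx}$} (v0);
  \draw[->] (v\va) to[bend left=10]
     node[auto,inner sep=1pt] {$\delta_{\idx}$} (v\vb);
  \draw[->] (v\va) to[bend right=10]
     node[auto,swap,inner sep=1pt] {$\beta_{\idx}$} (v\vb);
}
\end{tikzpicture}
\caption{Vertices and arrows of $X_7$.}
\label{fig:X7}
\end{figure}

Throughout, $K$ is an arbitrary field and paths are composed from left to
right. Put $B_i=\alpha_i\beta_i\gamma_i$ and
$\Delta_i=\alpha_i\delta_i\gamma_i$ for $i=1,2,3$, and
\[
W_0 = B_1+B_2+B_3+\Delta_1\Delta_2+\Delta_2\Delta_3+\Delta_3\Delta_1,
\qquad
W_1 = W_0+\Delta_1\Delta_2\Delta_3 .
\]
Write $\gL_0$ and $\gL_1$ for the Jacobian algebras of these two potentials.

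\begin{thm}[{\cite[Theorem~1]{Lad}}] \label{T1}
For every $P\in xK[[x]]$, the potential $W_0+P(\Delta_1\Delta_2\Delta_3)$ on
$X_7$ is non-degenerate.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{Lad}}] \label{T2}
The algebra $\gL_1$ is always finite-dimensional. The algebra $\gL_0$ is
finite-dimensional if and only if $\ch K\ne2$.
\end{thm}

Our purpose is to give simpler proofs of both theorems. The only results we
assume are the foundational facts from~\cite{DWZ08} stated in
Section~\ref{ssec:prelim}.

The proof of Theorem~\ref{T1} in~\cite{Lad} follows the series $P$ through
every mutation. This is its main difficulty: some mutations change the form of
the potential, so one needs a rewriting rule for words in the $B_i$ and
$\Delta_i$, and then non-linear right equivalences leading back to the original
form \cite[\S\S3.4--3.5]{Lad}. We never mutate $P$. We show instead that for
any grading of any quiver, a potential is non-degenerate as soon as its part
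of lowest degree is (Corollary~\ref{c:lowest}). This leaves only the six terms
of $W_0$, whose mutations can be written out directly.

The finiteness assertions of Theorem~\ref{T2} are proved in~\cite[\S4.5]{Lad}
by computing in \textsc{Magma} the ranks of matrices of size up to
$2735\times1089$ and the index of a lattice of rank $360$. We replace all of
this by the identity~\eqref{e:key}, which treats both potentials and all
characteristics at once. It yields finiteness, but not the finer numerical
data tabulated in~\cite{Lad}.

The next result is a supplement, and the proofs of Theorems~\ref{T1}
and~\ref{T2} do not use it. It is due to Ladkani when $\ch K=2$, and as far as
we know it is new otherwise.

\begin{thm} \label{T3}
The non-degenerate potentials $W_0$ and $W_1$ are not right equivalent. Hence
the conjecture of~\cite{GLS16} holds over every field.
\end{thm}

Several ingredients come from earlier work. The rule for removing $2$-cycles
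(Lemma~\ref{l:remove}), the mutations of $W_0$ (Proposition~\ref{p:W0}) and
the relations at the central vertex are all found in~\cite{Lad}, and we prove
them again in the form we need. Proposition~\ref{p:family} is obtained by
running the reduction procedure of~\cite[\S4]{DWZ08} over $K[[t]]$. It
expresses the known principle that non-degeneracy along a fixed sequence of
mutations is an open condition, see \cite[\S7]{DWZ08} and \cite[\S9]{LZ16}.
A criterion for non-degeneracy in terms of the lowest part of a potential was
obtained by Geuenich for the quiver $T_1$, as reported in~\cite{GLS16}.
For $\eps=0$ and $K=\mathbb{C}$, the relations in Lemma~\ref{l:xyz} define the
spherical subalgebra of a centrally extended preprojective algebra of type
$D_4$, which Etingof and Rains~\cite[\S3.3]{ER06} showed to be
finite-dimensional. According to~\cite{Lad}, the case of $\gL_0$ with
$\ch K\neq2$ was also treated in Shkerat's thesis~\cite{Shk22}. The invariant
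used for Theorem~\ref{T3} is the class of a potential in the zeroth Hochschild
homology of its Jacobian algebra, studied by Hua and Zhou~\cite{HZ21}.

The paper is arranged as follows. Section~\ref{sec:general} deals with
arbitrary quivers, and Section~\ref{sec:X7} applies it to prove
Theorem~\ref{T1}. Theorem~\ref{T2} is the union of
Proposition~\ref{p:finite} in Section~\ref{sec:finite} and
Proposition~\ref{p:infinite} in Section~\ref{sec:infinite}.
Theorem~\ref{T3} is proved in Section~\ref{sec:trace}.

\section{A criterion for non-degeneracy}
\label{sec:general}

\subsection{Preliminaries}
\label{ssec:prelim}

All quivers are finite and have no loops. For a quiver $Q$ and a commutative
ring $R$, the \emph{complete path algebra} $\wh{RQ}$ consists of the formal
$R$-linear combinations of paths. We write $e_i$ for the path of length zero
at the vertex $i$, and $\fm^n$ for the ideal of combinations of paths of length
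at least $n$. These ideals define the topology.

A \emph{potential} is a combination of cycles of length at least $2$. Two
potentials are \emph{cyclically equivalent}, written $W\sim W'$, if they give
the same total coefficient to each rotation class of cycles. A
\emph{substitution} is a continuous homomorphism which fixes every $e_i$ and
sends each arrow $i\to j$ to an element of $e_i\fm e_j$. Substitutions respect
$\sim$. An invertible substitution $\varphi$ with $\varphi(W)\sim W'$ is a
\emph{right equivalence} from $W$ to $W'$. We write $(Q,W)\simeq(Q',W')$ if
the two sides are right equivalent after renumbering the vertices.

Suppose that $Q$ has no $2$-cycles, and let $k$ be a vertex. The
\emph{pre-mutation} $(\wt Q,\wt W)$ of $(Q,W)$ at $k$ is defined as follows.
To get $\wt Q$, add an arrow $[ab]\colon i\to j$ for each path
$i\xrightarrow{a}k\xrightarrow{b}j$, and replace each arrow $a$ incident to
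$k$ by a reversed arrow $a^*$. Then put
\[
\wt W=[W]+\sum [ab]\,b^*a^* ,
\]
summed over the same paths. Here $[W]$ is obtained by rotating the cycles of
$W$ so that none starts at $k$ and then replacing each such path $ab$ by
$[ab]$.

We use the following facts, valid when $R$ is a field.
\begin{itemize}
\item
A substitution is invertible if its linear part is
\cite[Proposition~2.4]{DWZ08}.

\item
Any potential $W$ on a quiver $Q$ is right equivalent to one of the form
$\sum_r u_rv_r+W'$, where the $u_r,v_r$ are distinct arrows and $W'\in\fm^3$ is
a potential on the quiver $Q'$ left after deleting them. The pair $(Q',W')$ is
unique up to right equivalence and is called the \emph{reduced part} of
$(Q,W)$ \cite[Theorem~4.6]{DWZ08}.

\item
The \emph{mutation} $\mu_k(Q,W)$, defined as the reduced part of the
pre-mutation at $k$, is well defined on right equivalence classes, and
$\mu_k$ is an involution on them \cite[Theorems~5.2 and~5.7]{DWZ08}.
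\end{itemize}

\begin{lemma} \label{l:scalar}
Let $W$ be a potential over $K$, let $L\supseteq K$ be a field and let
$\lambda\in L^\times$. Then $W$ is non-degenerate over $K$ if and only if
$\lambda W$ is non-degenerate over $L$.
\end{lemma}
\begin{proof}
A right equivalence over $K$ is also one over $L$, so mutation commutes with
field extension. The pre-mutation of $\lambda W$ at $k$ becomes
$\lambda\wt W$ when the arrows of $\wt Q$ starting at $k$ are multiplied by
$\lambda$. If $\wt W$ has reduced part $W'$, then rescaling the $u_r$ shows
that $\lambda\wt W$ has reduced part $\lambda W'$. Thus any sequence of
mutations produces the same quivers from $W$ and from $\lambda W$.
\end{proof}

\subsection{Removing $2$-cycles}

The following rule, which comes from~\cite[\S2.3]{Lad}, covers all the
mutations that we have to compute.

\begin{lemma} \label{l:remove}
Let $u_rv_r$ be $2$-cycles of $Q$ without common arrows, whose deletion leaves
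a quiver $Q'$ without $2$-cycles. Consider a potential
\[
W=\sum_r u_r(v_r+T_r)+S ,
\]
where $T_r$ is a combination of paths in $Q'$ parallel to $v_r$, and none of
the arrows $u_r$ occurs in $S$. Then the reduced part of $(Q,W)$ is $(Q',S')$,
where $S'$ is obtained from $S$ by replacing each $v_r$ by $-T_r$.
\end{lemma}
\begin{proof}
The substitution $v_r\mapsto v_r-T_r$ turns $W$ into $\sum u_rv_r+S'$ plus
terms which contain some $v_r$ and no $u_r$. After rotation these terms add up
to $\sum U_rv_r$, where the $U_r$ involve none of the arrows $u_1,u_2,\dots$.
The substitution $u_r\mapsto u_r-U_r$ removes them. Each of the two
substitutions is inverted by changing its minus sign to a plus.
\end{proof}

\begin{remark}
The mutation formula \cite[Theorem~3]{Lad} is this lemma applied to a
pre-mutation, with $u_r=[a_rb_r]$ and $T_r=b_r^*a_r^*$.
\end{remark}

\subsection{Families of potentials}

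Let $R=K[[t]]$ and let $L=K((t))$ be its field of fractions. A potential $V$
with coefficients in $R$ gives a potential $V_K$ over $K$ by setting $t=0$,
and a potential $V_L$ over $L$ through the inclusion $R\subset L$.

\begin{prop} \label{p:family}
Let $V$ be a potential over $R$ on a quiver $Q$ without $2$-cycles. If $V_K$
is non-degenerate, then so is $V_L$.
\end{prop}
\begin{proof}
Given a vertex $k$, we construct a quiver $Q'$ without $2$-cycles and a
potential $V'$ over $R$ such that
\[
\mu_k(Q,V_K)=(Q',V'_K) \qquad\text{and}\qquad \mu_k(Q,V_L)=(Q',V'_L).
\]
This suffices: $V'_K$ is again non-degenerate, so the construction can be
repeated along any sequence of vertices.

Form the pre-mutation $(\wt Q,\wt V)$ over $R$. For a pair of vertices $i,j$,
let $M$ be the matrix of coefficients in $\wt V$ of the $2$-cycles $uv$, taken
up to rotation, with rows indexed by the arrows $u\colon i\to j$ and columns by
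the arrows $v\colon j\to i$. Over a field, right equivalences preserve the rank
of this matrix, so passing to the reduced part deletes exactly $\rank M$ arrows
in each direction. Since $\mu_k(Q,V_K)$ has no $2$-cycles, $M$ has maximal
rank modulo $t$. Hence one of its maximal minors is a unit of $R$, and row and
column operations over $R$ bring $M$ to the form $(I\;\,0)$ or its transpose.
Do this for all pairs $i,j$. After the corresponding invertible linear
substitution, the quadratic part of $\wt V$ is a sum of $2$-cycles $u_rv_r$
without common arrows, whose deletion leaves a quiver $Q'$ without $2$-cycles.

The rest of the reduction involves no division. Suppose that for some $n\ge3$,
\begin{equation} \label{e:step}
\wt V\sim\sum_r u_rv_r+S+E,
\qquad\text{$S$ a potential on $Q'$,}\quad E\in\fm^n .
\end{equation}
This holds for $n=3$ with $S=0$. Move into $S$ the terms of $E$ which lie in
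$Q'$, and rotate the others so that $E=\sum(u_rT_r+U_rv_r)$ with
$T_r,U_r\in\fm^{n-1}$. Modulo $\fm^{n+1}$, the substitution
\[
u_r\mapsto u_r-U_r,\qquad v_r\mapsto v_r-T_r
\]
subtracts $E$ from $\sum u_rv_r$ and fixes $S+E\in\fm^3$. It therefore gives
\eqref{e:step} with $n+1$ in place of $n$.

The step from $n$ to $n+1$ changes $S$ by an element of $\fm^n$, and its
substitution is the identity modulo $\fm^{n-1}$. In the limit we obtain a
potential $V'$ on $Q'$ and a substitution over $R$, with invertible linear
part, taking $\wt V$ to $\sum u_rv_r+V'$ up to cyclic equivalence. Applying
$R\to K$ or $R\to L$ to its coefficients gives a right equivalence over that
field. Hence the two mutations are as claimed.
\end{proof}

\begin{cor} \label{c:lowest}
Let $Q$ be a quiver without $2$-cycles and give each arrow $a$ an integer
degree $|a|$. Let $W=\sum_{n\ge d}W^{(n)}$ be a potential over $K$, where
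$W^{(n)}$ is a combination of cycles of degree $n$. If $W^{(d)}$ is
non-degenerate, then so is $W$.
\end{cor}
\begin{proof}
Put $V=\sum_{n\ge d}t^{n-d}W^{(n)}$. Then $V_K=W^{(d)}$, so $V_L$ is
non-degenerate by Proposition~\ref{p:family}. Over $L$, the right equivalence
$a\mapsto t^{|a|}a$ takes $W$ to $t^dV_L$. Now apply Lemma~\ref{l:scalar} with
$\lambda=t^{-d}$.
\end{proof}

\section{Non-degeneracy of the potentials on $X_7$}
\label{sec:X7}

\subsection{Mutations of $W_0$}

\begin{notat}
Let $X_7'$ be the quiver with vertices $0,1,\dots,6$ and arrows
\[
0\xrightarrow{a_i}2i,\qquad 2i\xrightarrow{b_{ij}}2j-1,\qquad
2i-1\xrightarrow{c_i}0,\qquad 2i-1\xrightarrow{d_i}2i,
\]
where $i,j\in\{1,2,3\}$ and $i\ne j$. It has no $2$-cycles. Put
\[
W_0'=\sum_{i\ne j}a_ib_{ij}c_j+\sum_{i<j}d_ib_{ij}d_jb_{ji} .
\]
\end{notat}

\begin{prop} \label{p:W0}
The mutation $\mu_0$ exchanges $(X_7,W_0)$ and $(X_7',W_0')$, and for $k\ne0$
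the mutation $\mu_k$ preserves each of them up to $\simeq$. In particular,
$W_0$ is non-degenerate.
\end{prop}
\begin{proof}
Up to cyclic equivalence, both quivers with potentials are invariant under
permutations of the indices $1,2,3$. They are also invariant under reversing
all arrows and exchanging each vertex $2i-1$ with $2i$, which interchanges
$\alpha_i$ with $\gamma_i$, $a_i$ with $c_i$, and $b_{ij}$ with $b_{ji}$.
These symmetries are compatible with mutation and act transitively on the
non-zero vertices. As $\mu_0$ is an involution, three calculations remain. In
each we write the pre-mutation in the form required by Lemma~\ref{l:remove}.

\smallskip
\emph{The vertex $0$ of $X_7$.}
Write $a_i=\gamma_i^*$, $c_i=\alpha_i^*$, $d_i=\delta_i$ and
$b_{ij}=[\gamma_i\alpha_j]$, allowing $i=j$. Up to rotation, the pre-mutation
is
\[
\sum_i b_{ii}(\beta_i+c_ia_i)+W_0',
\]
and its reduced part is $(X_7',W_0')$.

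\smallskip
\emph{The vertex $1$ of $X_7$.}
Omit the index $1$ from the arrows, and put $D=\Delta_2+\Delta_3$ and
$S=B_2+B_3+\Delta_2\Delta_3$, so that
$W_0\sim\alpha\beta\gamma+\alpha\delta\gamma D+S$. The pre-mutation is
\[
[\alpha\beta](\gamma+\beta^*\alpha^*)+[\alpha\delta]\delta^*\alpha^*
+[\alpha\delta]\gamma D+S ,
\]
with reduced part
$[\alpha\delta]\delta^*\alpha^*-[\alpha\delta]\beta^*\alpha^*D+S$.
Exchanging the vertices $1,2$ and sending
$[\alpha\delta],\delta^*,\beta^*,\alpha^*$ to
$\alpha,\beta,-\delta,\gamma$ gives back $(X_7,W_0)$.

\smallskip
\emph{The vertex $2$ of $X_7'$.}
The arrows ending at $2$ are $a_1,d_1$, and those starting there are
$b_{12},b_{13}$. With all sums running over $(j,l)=(2,3),(3,2)$, we have
\[
W_0'=\sum\bigl(a_1b_{1j}c_j+a_lb_{lj}c_j+a_jb_{j1}c_1
+d_1b_{1j}d_jb_{j1}\bigr)+d_2b_{23}d_3b_{32}.
\]
The pre-mutation is the sum of $\sum[a_1b_{1j}](c_j+b_{1j}^*a_1^*)$ and
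\[
\sum\bigl([d_1b_{1j}]b_{1j}^*d_1^*+a_lb_{lj}c_j+a_jb_{j1}c_1
+[d_1b_{1j}]d_jb_{j1}\bigr)+d_2b_{23}d_3b_{32}.
\]
Its reduced part is the last expression with $c_j$ replaced by
$-b_{1j}^*a_1^*$ for $j=2,3$. Renumber the vertices by the permutation
$(0\;2\;1)(3\;4\;5\;6)$, and send the fifteen remaining arrows (top row) to
those of $X_7'$ (bottom row):
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccccc}
[d_1b_{1j}] & b_{1j}^* & d_1^* & a_1^* & c_1 & a_j & b_{j1} & d_j & b_{jl}\\
\hline
a_j & b_{j1} & c_1 & -d_1 & a_1 & b_{1l} & c_l & b_{jl} & d_l
\end{array}
\]
Term by term, the reduced part becomes
\[
\sum\bigl(a_jb_{j1}c_1+b_{1j}d_jb_{j1}d_1+b_{1l}c_la_1+a_jb_{jl}c_l\bigr)
+b_{23}d_3b_{32}d_2\;\sim\;W_0'. \qedhere
\]
\end{proof}

\subsection{The whole family}

Grade the quiver $X_7$ by
\begin{equation} \label{e:grading}
|\alpha_i|=|\gamma_i|=0,\qquad |\delta_i|=1,\qquad |\beta_i|=2 .
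\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
The potential $W_0$ is homogeneous of degree $2$, and it is non-degenerate by
Proposition~\ref{p:W0}. Every term of $P(\Delta_1\Delta_2\Delta_3)$ has degree
at least $3$, so Corollary~\ref{c:lowest} applies.
\end{proof}

\begin{remark}
By the same proof, $W_0$ stays non-degenerate after adding any combination of
cycles of degree at least $3$.
\end{remark}

\section{Finite-dimensionality of the Jacobian algebras}
\label{sec:finite}

\subsection{Preliminaries}

The \emph{cyclic derivative} of a cycle $c$ with respect to an arrow $a$ is
$\partial_ac=\sum qp$, summed over the factorizations $c=paq$. It extends to
potentials by linearity and continuity. The \emph{Jacobian ideal} $\cJ(W)$ is
the closure of the ideal generated by all the $\partial_aW$, and the
\emph{Jacobian algebra} is $\wh{KQ}/\cJ(W)$.

Let $\eps\in\{0,1\}$. For a cyclic rotation $(i,j,l)$ of $(1,2,3)$ put
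$\omega_i=\Delta_j+\Delta_l+\eps\Delta_j\Delta_l$. Up to rotation, the terms
of $W_\eps$ containing an arrow with index $i$ add up to
$B_i+\Delta_i\omega_i$. Hence
\begin{equation} \label{e:der}
\begin{aligned}
\partial_{\alpha_i}W_\eps&=\beta_i\gamma_i+\delta_i\gamma_i\omega_i, &\qquad
\partial_{\beta_i}W_\eps&=\gamma_i\alpha_i,\\
\partial_{\gamma_i}W_\eps&=\alpha_i\beta_i+\omega_i\alpha_i\delta_i, &
\partial_{\delta_i}W_\eps&=\gamma_i\omega_i\alpha_i .
\end{aligned}
\end{equation}
The path $\Delta_i^2$ contains $\gamma_i\alpha_i$. Using also the elements
$\alpha_i(\partial_{\alpha_i}W_\eps)$ and
$(\partial_{\gamma_i}W_\eps)\gamma_i$, we find that in $\gL_\eps$,
\begin{equation} \label{e:rel}
\Delta_i^2=0,\qquad \Delta_i\omega_i=-B_i=\omega_i\Delta_i .
\end{equation}

\subsection{Three elements of square zero}

In any $K$-algebra, the operation $u\circ v=u+v+\eps uv$ is associative, and
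$u\circ v=v\circ u$ whenever $u$ and $v$ commute. Note that
$\omega_i=\Delta_j\circ\Delta_l$.

\begin{lemma} \label{l:xyz}
Let $A$ be a unital $K$-algebra generated by elements $x,y,z$ such that
\[
x^2=y^2=z^2=0,\qquad [x,\,y\circ z]=[y,\,z\circ x]=[z,\,x\circ y]=0,
\]
and let $\fn$ be the ideal generated by $x,y,z$. Then $s=x\circ y\circ z$ is
central, and
\[
\fn^4\subseteq sA,\qquad s(2+\eps s)\,\fn^4=0 .
\]
\end{lemma}
\begin{proof}
Since $x$ commutes with $y\circ z$, it commutes with $s$, and
$s=y\circ z\circ x$. Repeating this argument with $y$ and then with $z$ shows
that $s$ is central and is unchanged when $x,y,z$ are permuted cyclically.

Put $w=x\circ y$ and $h=xy+yx$. From $x^2=y^2=0$ we get $xh=xyx=hx$ and
\[
w^2=h+\eps(xyx+yxy)+\eps^2xyxy=h(1+\eps w).
\]
From $s=w\circ z$ we get $1+\eps s=(1+\eps w)(1+\eps z)$ and
$s-z=w(1+\eps z)$. As $w$ commutes with $z$ and $z^2=0$, it follows that
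$h(1+\eps s)=w^2(1+\eps z)=(s-z)^2(1-\eps z)$, that is,
\begin{equation} \label{e:key}
(xy+yx)(1+\eps s)=s^2-s(2+\eps s)\,z .
\end{equation}

Reducing~\eqref{e:key} modulo $s$ shows that $x$ and $y$ anticommute in
$A/sA$. Taking the commutator of~\eqref{e:key} with $x$ shows that $x$ and $z$
commute in $A/N$, where $N$ is the annihilator of the central element
$s(2+\eps s)$. By the cyclic symmetry, any two of $x,y,z$ anticommute in
$A/sA$ and commute in $A/N$. A word of length four in $x,y,z$ repeats a letter,
so it vanishes in both quotients.
\end{proof}

\begin{prop} \label{p:finite}
The algebra $\gL_\eps$ is finite-dimensional if $\ch K\ne2$ or $\eps=1$.
\end{prop}
\begin{proof}
By~\eqref{e:rel}, Lemma~\ref{l:xyz} applies to the unital subalgebra $A$ of
$e_0\gL_\eps e_0$ generated by $\Delta_1,\Delta_2,\Delta_3$. Its two
conclusions together give $(2+\eps s)\fn^8=0$. If $\ch K\ne2$, then
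$2+\eps s$ is inverted in $e_0\gL_\eps e_0$ by a geometric series, so
$\fn^8=0$. If $\ch K=2$ and $\eps=1$, then $\fn^{12}\subseteq s\fn^8=0$.

By~\eqref{e:rel}, the ideal $\fn$ contains the $B_i$ as well as the
$\Delta_i$. So in both cases any product of twelve of these cycles is zero in
$\gL_\eps$. A path in $X_7$ visits the vertex $0$ at every third step, hence
every path of length $38$ contains such a product. Therefore
$\fm^{38}\subseteq\cJ(W_\eps)$.
\end{proof}

\section{The Jacobian algebra of $W_0$ in characteristic $2$}
\label{sec:infinite}

In the remaining case we write down a representation.

\begin{prop} \label{p:infinite}
The algebra $\gL_0$ is infinite-dimensional if $\ch K=2$.
\end{prop}
\begin{proof}
Place $K[[t]]^2$ at the vertex $0$ and $K[[t]]$ at each other vertex.
Represent the arrows by the matrices $\beta_i=(t^2)$, $\delta_i=(t)$ and
\[
\alpha_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
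\alpha_2=\begin{pmatrix}0\\1\end{pmatrix},\quad
\alpha_3=\begin{pmatrix}1\\1\end{pmatrix},\qquad
\gamma_1=(0\;\;1),\quad \gamma_2=(1\;\;0),\quad \gamma_3=(1\;\;1).
\]
The matrix of a path of length $3n$ is divisible by $t^n$, so this defines a
homomorphism $\wh{KX_7}\to M_8(K[[t]])$, continuous for the $t$-adic topology.

In characteristic $2$ we have $\gamma_i\alpha_i=0$ and
$\sum_i\alpha_i\gamma_i=I$, the identity matrix of size $2$. Thus
$\omega_i=t(I-\alpha_i\gamma_i)$, which gives $\gamma_i\omega_i=t\gamma_i$ and
$\omega_i\alpha_i=t\alpha_i$. The derivatives~\eqref{e:der} become
$2t^2\gamma_i$, $0$, $2t^2\alpha_i$ and $0$. They all vanish, so the
homomorphism factors through $\gL_0$. It sends the powers
$(\Delta_1+\Delta_2+\Delta_3)^n$ to the linearly independent matrices $t^nI$.
\end{proof}

This completes the proof of Theorem~\ref{T2}.

\section{A trace which distinguishes $W_0$ from $W_1$}
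\label{sec:trace}

Up to rotation, every cycle of positive length in $X_7$ is a word in the
letters $B_i$ and $\Delta_i$. Define a continuous linear form
$\tau\colon\wh{KX_7}\to K$ by the following values on words and their
rotations, where $i,j,l$ are any three distinct indices:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cccc}
\Delta_i\Delta_j & B_i\Delta_j & \Delta_1\Delta_2\Delta_3 &
\Delta_3\Delta_2\Delta_1 & B_iB_j & B_i\Delta_j\Delta_l &
\Delta_i\Delta_j\Delta_i\Delta_j & \Delta_i\Delta_j\Delta_i\Delta_l\\
\hline
-1 & -2 & 2 & 6 & -4 & 4 & 4 & -4
\end{array}
\]
On all other paths let $\tau$ be zero. Then $\tau(pq)=\tau(qp)$ for all $p,q$.
Moreover, $\tau$ vanishes on words of degree greater than $4$ in the
grading~\eqref{e:grading}, on single letters, and on words in which two
cyclically adjacent letters have the same index.

\begin{lemma} \label{l:trace}
The form $\tau$ vanishes on $\cJ(W_1)$, and $\tau(W_1)=-1$.
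\end{lemma}
\begin{proof}
We have $\tau(W_1)=-3+2=-1$. For the first claim it is enough to show that
$\tau(p\,\partial_aW_1)=0$ for every arrow $a$ and every path $p$ parallel to
$a$. By cyclic symmetry we may assume that $a$ has index $1$.

For $a=\beta_1$ this holds because $\tau$ vanishes on cycles containing
$\gamma_1\alpha_1$.

For $a=\delta_1$ we must evaluate $\tau$ on
$m(\Delta_2+\Delta_3+\Delta_2\Delta_3)$, where the word $m=\alpha_1p\gamma_1$
begins and ends with a letter of index $1$. All three terms give zero unless
$m$ is one of $\Delta_1$, $B_1$, $\Delta_1\Delta_2\Delta_1$,
$\Delta_1\Delta_3\Delta_1$. These give $-1-1+2$, $-2-2+4$, $4-4+0$ and
$-4+4+0$, respectively.

For $a=\alpha_1$ we have $p=m\alpha_1$ for a possibly empty word $m$, and we
must evaluate $\tau$ on $m(B_1+\Delta_1\omega_1)$. All four terms give zero if
$m$ has degree greater than $2$, ends with a letter of index $1$, or is the
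square of a letter. The other words $m$ label the columns below, and each
column has sum zero.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccccccc}
m & e_0 & \Delta_2 & \Delta_3 & B_2 & B_3 & \Delta_1\Delta_2 &
\Delta_1\Delta_3 & \Delta_3\Delta_2 & \Delta_2\Delta_3\\
\hline
\tau(mB_1)                       & 0 & -2 & -2 & -4 & -4 & 0 & 0 & 4 & 4\\
\tau(m\Delta_1\Delta_2)          & -1 & 0 & 2 & 0 & 4 & 4 & -4 & -4 & 0\\
\tau(m\Delta_1\Delta_3)          & -1 & 6 & 0 & 4 & 0 & -4 & 4 & 0 & -4\\
\tau(m\Delta_1\Delta_2\Delta_3)  & 2 & -4 & 0 & 0 & 0 & 0 & 0 & 0 & 0
\end{array}
\]

For $a=\gamma_1$ we must evaluate $\tau$ on $(B_1+\omega_1\Delta_1)m$ for all
words $m$. Reversing words and exchanging the indices $2,3$ preserves both
$\tau$ and $\omega_1$, and reduces this to the previous case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Both potentials are non-degenerate by Theorem~\ref{T1}. Suppose that $\varphi$
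is a right equivalence with $\varphi(W_0)\sim W_1$. Every right equivalence
satisfies $\varphi(\cJ(W))=\cJ(\varphi(W))$ \cite[Proposition~3.7]{DWZ08}, so
$\varphi(\cJ(W_0))=\cJ(W_1)$. If $\ch K=2$, this contradicts Theorem~\ref{T2}.
If $\ch K\ne2$, then
\[
W_0\sim\sum_i\Bigl(\beta_i\,\partial_{\beta_i}W_0
+\tfrac12\,\delta_i\,\partial_{\delta_i}W_0\Bigr)\in\cJ(W_0).
\]
Applying $\varphi$, we see that $W_1$ is cyclically equivalent to an element
of $\cJ(W_1)$. This contradicts Lemma~\ref{l:trace}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DO08}
H.~Derksen and T.~Owen, \emph{New graphs of finite mutation type},
Electron. J. Combin. \textbf{15} (2008), Research Paper 139.

\bibitem{DWZ08}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and
their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008),
59--119.

\bibitem{ER06}
P.~Etingof and E.~Rains, \emph{Central extensions of preprojective algebras,
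the quantum Heisenberg algebra, and $2$-dimensional complex reflection
groups}, J. Algebra \textbf{299} (2006), 570--588; arXiv:math/0503393.

\bibitem{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{GLS16}
C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{The representation type
of Jacobian algebras}, Adv. Math. \textbf{290} (2016), 364--452;
arXiv:1308.0478.

\bibitem{HZ21}
Z.~Hua and G.~Zhou, \emph{Quasi-homogeneity of superpotentials},
arXiv:1808.03754.

\bibitem{LZ16}
D.~Labardini-Fragoso and A.~Zelevinsky, \emph{Strongly primitive species with
potentials I: Mutations}, arXiv:1306.3495.

\bibitem{Lad}
S.~Ladkani, \emph{Non-degenerate potentials on the quiver $X_7$},
arXiv:2306.03818.

\bibitem{Shk22}
A.~Shkerat, Ph.D. thesis, 2022, as cited in~\cite{Lad}.

\end{thebibliography}

\end{document}
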